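\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sg}{\mathcal S}
\newcommand{\BB}{\mathfrak B}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gen}[1]{\langle #1\rangle}
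\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Bochner and L\'evy theorems for rough paths]{Bochner and L\'evy theorems for measures on geometric rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of Bochner's theorem and of L\'evy's continuity theorem for the characteristic function of a random signature. A function of finite dimensional unitary developments is the characteristic function of a random geometric rough path if and only if it is positive definite and continuous at the origin. A family of random signatures is tight if and only if the characteristic functions are equicontinuous at the origin, and the modulus of continuity determines the variation exponent. We deduce that a positive definite function which is uniformly continuous in operator norm comes from a random rough path of finite $p$-variation for every $p>2$. The exponent $2$ is sharp.
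\end{abstract}

\maketitle

\section{Introduction}

A measure on paths is often easier to describe through its averages than to construct. On the real line, the passage from averages to measures rests on three theorems about the characteristic function. It determines the law, Bochner's theorem says which functions occur, and L\'evy's continuity theorem converts convergence of functions into convergence of laws. The first of these identifies a measure which is already known to exist, while the other two produce one.

For a path $X$ in $\R^d$, the role of the exponential function is played by the signature $S(X)$, the sequence of its iterated integrals. By the work of Chen~\cite{Chen}, Hambly and Lyons~\cite{HL}, and Boedihardjo, Geng, Lyons and Yang~\cite{BGLY}, the signature determines a geometric rough path up to tree-like equivalence. A linear map $M$ from $\R^d$ to the anti-Hermitian matrices of some size extends to a unitary representation of the group of signatures, where $M(S(X))$ is the terminal value of the solution to
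\[
dU_t=U_tM(dX_t),\qquad U_0=I.
\]
Chevyrev and Lyons~\cite{CL} defined the characteristic function of a random path as $\phi(M)=\E[M(S(X))]$ and proved that it determines the law of the signature. This function has since been used to identify scaling limits~\cite{ChLevy} and to compare the laws of time series~\cite{LLN,PCF}.

The analogue of Bochner's theorem was raised as a problem in Chevyrev's thesis (\cite{ChThesis} Chapter~6). The closest result we know is due to Zhao~\cite{Zhao}, who characterizes the characteristic functions of measures on the group-like elements by tests on finite arrays which include a tightness condition. A group-like element, however, need not be the signature of a rough path. Results on convergence have likewise required compactness from another source, such as a common compact support~\cite{PCF}, bounds on the expected signature (\cite{CL} Section~6.3), or estimates on sample paths~\cite{ChLevy}. The theory for locally compact groups~\cite{Heyer} does not apply to signatures, and there is no general principle to replace it. Already on an infinite dimensional Hilbert space, $e^{-|\xi|^2}$ is continuous and positive definite but is not a characteristic function.

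We show that both theorems nevertheless hold for geometric rough paths. Call $\phi$ continuous at the origin if $\gen{\phi(M)v,v}$ is close to $1$ whenever the unit vector $v$ is almost fixed by the developments of the paths in a ball. Our main result is that $\phi$ is the characteristic function of a random geometric rough path if and only if it is positive definite and continuous at the origin. No moments, analyticity or time parametrization are assumed. The result is quantitative: continuity with respect to the $p$-variation ball bounds the $q$-variation for every $q>p$. It follows that random signatures converge in law if and only if their characteristic functions converge pointwise and are equicontinuous at the origin.

One consequence has a hypothesis which makes no reference to paths. If a positive definite function is uniformly continuous in operator norm, uniformly in the size of the matrices, then it is the characteristic function of a random rough path of finite $q$-variation for every $q>2$. Brownian motion shows that the exponent cannot be lowered.

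The paper is organized as follows. Section~\ref{sec_pd} contains the definitions and the statement of Bochner's theorem (Theorem~\ref{thm_Bochner}). Positive definiteness gives a measure on a compactification of the group of signatures, and the task is to find a path behind a typical point of this measure. In Section~\ref{sec_towers} we use wave packets to let the measure drive an infinite triangular system of nonlinear differential equations (Proposition~\ref{prop_coupling}). In Section~\ref{sec_currents} we obtain from this system a random current with connected support. In Section~\ref{sec_paths} we cover the support by few small connected sets and build the path along them. Section~\ref{sec_conv} contains the continuity theorem (Theorems~\ref{thm_tight} and~\ref{thm_Levy}) and the results on uniform continuity (Theorem~\ref{thm_norm} and Corollary~\ref{cor_uc}).

\section{Positive definite functions}\label{sec_pd}

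\subsection{Signatures}

We fix $d\ge2$, the case $d=1$ being classical. Let $G^N$ be the free step-$N$ nilpotent group over $\R^d$ with its Carnot--Carath\'eodory metric. By a $p$-rough path we mean a weakly geometric one, that is, a continuous path $\x:[0,1]\to G^{\floor p}$ whose $p$-variation $\norm{\x}_p$ is finite. Its signature $S(\x)$ lies in the Polish group $G$ of group-like tensor series with infinite radius of convergence~\cite{CL}. Define
\[
B_p(R)=\{S(\x)\mid\norm{\x}_p\le R\},\qquad \Sg_p=\bigcup_{R>0}B_p(R),\qquad \Sg=\bigcup_{p\ge1}\Sg_p .
\]
We call the sets $B_p(R)$ \emph{balls}. Since a weakly geometric $p$-rough path is a geometric $q$-rough path for $q>p$, the group $\Sg$ consists of the signatures of all geometric rough paths.

We use the following standard facts (\cite{FV} Chapters~8 and~9, \cite{CL} Section~5). A $p$-rough path $\x$ satisfies
\begin{equation}\label{eq_decay}
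\norm{S(\x)^k}\le (C_p\norm{\x}_p)^k/(k/p)!,
\end{equation}
and for every $l\ge1$ it is a concatenation of $l$ paths of $p$-variation at most $l^{-1/p}\norm{\x}_p$. For $q\ge p$ we have $B_p(R)\subseteq B_q(C_{p,q}R)$. The ball $B_p(R)$ is the continuous image of a compact set of H\"older paths with the uniform metric. It is therefore compact in $G$, and by measurable selection every $\Sg_p$-valued random variable is the signature of a random $p$-rough path.

Let $\A$ be the family of linear maps $M:\R^d\to\mathfrak u(H_M)$, where $H_M$ is a finite dimensional complex Hilbert space, and write $M_i=M(e_i)$. The formula $M(g)=\sum_kM^{\otimes k}(g^k)$ defines a continuous unitary representation of $G$. These representations are closed under direct sums, tensor products and conjugation, and they separate the points of $G$ (\cite{CL} Theorem~4.8). Their matrix coefficients $M_{u,v}(g)=\gen{M(g)u,v}$ form a $*$-algebra $\CC$. Note that $M_{u,v}$ is determined by the numbers $\gen{M_{i_1}\cdots M_{i_k}u,v}$, and hence by its restriction to $\Sg$, as one sees by differentiating along $e^{t_1e_{i_1}}\cdots e^{t_ke_{i_k}}$. The characteristic function of an $\Sg$-valued random variable $X$ is $\phi_X(M)=\E[M(X)]$.

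\subsection{Continuity at the origin}

By a function on $\A$ we mean an assignment of an operator $\phi(M)$ on $H_M$ to every $M\in\A$.

\begin{definition}
A function $\phi$ on $\A$ is \emph{positive definite} if $M_{u,v}\mapsto\gen{\phi(M)u,v}$ is a well-defined linear functional on $\CC$ which maps $1$ to $1$ and is non-negative on $|f|^2$ for all $f\in\CC$.
\end{definition}

For $M\in\A$ and $v\in H_M$, set
\[
\sigma_p(v)=\sup_{g\in B_p(1)}\norm{M(g)v-v}.
\]

\begin{definition}
A triple $(\eps,p,\delta)$ with $\eps,\delta>0$ and $p\ge1$ is \emph{admissible} for $\phi$ if
\[
|1-\gen{\phi(M)v,v}|\le\eps
\]
for all $M\in\A$ and all unit vectors $v\in H_M$ with $\sigma_p(v)\le\delta$. A family of functions is \emph{equicontinuous at the origin} if for every $\eps>0$ some triple $(\eps,p,\delta)$ is admissible for all its members. It is \emph{$p$-equicontinuous} if this holds with the same $p$ for every $\eps$. For a single function we say \emph{continuous at the origin}.
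\end{definition}

This is continuity at the trivial representation in the sense of almost invariant vectors, as in Fell's topology (see~\cite{BHV}). For $d=1$ both definitions reduce to the classical ones.

\begin{theorem}\label{thm_Bochner}
A function $\phi$ on $\A$ is the characteristic function of an $\Sg$-valued random variable $X$ if and only if it is positive definite and continuous at the origin. In this case, if $(\eps,p,\delta)$ is admissible and $q>p$, then
\[
\PP[X\in B_q(R)]\ge1-4\eps,
\]
where $R$ depends only on $d,p,q,\eps$ and $\delta$.
\end{theorem}

The law of $X$ is unique by~\cite{CL} Corollary~4.12. The ``only if'' direction is elementary. Every element of $B_p(R)$ is a product of $\lceil R^p\rceil$ elements of $B_p(1)$, so that
\begin{equation}\label{eq_easy}
\PP[X\in B_p(R)]\ge1-\eps\quad\Longrightarrow\quad(3\eps,\,p,\,\eps/\lceil R^p\rceil)\text{ is admissible for }\phi_X .
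\end{equation}

For the converse, let $\BB$ be the closure of the image of $\Sg$ in the product of the unitary groups $U(H_M)$, taken over all $M\in\A$ acting on the spaces $\C^n$. This is a compact group. By the Stone--Weierstrass and Peter--Weyl theorems, $\CC$ is its algebra of representative functions. Krein's theorem (\cite{HR} Section~30) states that a linear functional on this algebra which is non-negative on all $|f|^2$ is given by a positive measure. A positive definite $\phi$ thus has the form
\[
\phi(M)=\int_\BB M(g)\,\mu(dg)
\]
for a unique Radon probability measure $\mu$. If $(\eps,p,\delta)$ is admissible, then for all $M\in\A$ and $v\in H_M$
\begin{equation}\label{eq_basic}
\int_\BB\norm{M(g)v-v}^2\mu(dg)\le2\eps\norm v^2+4\delta^{-2}\sigma_p(v)^2,
\end{equation}
since the left side is at most $2\eps\norm v^2$ when $\sigma_p(v)\le\delta\norm v$, and is always at most $4\norm v^2$.

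The map $\Sg\to\BB$ is continuous and injective, and hence a homeomorphism on every ball. Theorem~\ref{thm_Bochner} will therefore follow once we show, for $\phi$ positive definite and continuous at the origin, that
\begin{equation}\label{eq_goal}
\mu(B_q(R))\ge1-4\eps .
\end{equation}
This occupies Sections~\ref{sec_towers} to~\ref{sec_paths}.

\begin{remark}
The proof has to use the structure of paths. For $SL_3(\mathbb Z)$, finite dimensional unitary representations also separate points, but almost invariant vectors are close to invariant ones~\cite{BHV}. Every probability measure on the corresponding compactification therefore has a transform which is continuous at the origin, including the Haar measure, which gives no mass to the group.
\end{remark}

A multiplicative functional corresponds to a point mass on $\BB$. The theorem thus contains the following duality statement.

\begin{cor}
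Every unital $*$-homomorphism $\CC\to\C$ whose associated function on $\A$ is continuous at the origin is the evaluation at a unique element of $\Sg$.
\end{cor}

\section{Triangular systems}\label{sec_towers}

Until the end of Section~\ref{sec_paths}, $\phi$ is positive definite and continuous at the origin. We fix a countable family of admissible triples which contains the one in~\eqref{eq_goal} and in which $\eps$ takes arbitrarily small values, and we use only these triples. We also fix $q$, set $N=\floor q$, and fix $M\in\A$ such that $\dim H_M\ge2$ and $M_1,\ldots,M_d$ generate the Lie algebra of $K=SU(H_M)$. General $M$ are treated at the end.

Choose a cocompact lattice $\Lambda\subset G^N$, depending only on $d$ and $N$, and set
\[
Y_0=\Lambda\backslash G^N,\qquad Y_1=K\times Y_0 .
\]
Let $V_i$ be the vector field on $Y_1$ whose flow is right multiplication by $(e^{tM_i},e^{te_i})$. A \emph{form} is a smooth $\R^d$-valued function $\alpha$, thought of as $\sum_i\alpha_i\,dx^i$.

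\begin{definition}
Let $\T=\R/2\pi\mathbb Z$. A \emph{tower} is a sequence of manifolds $\Omega_0=Y_1$, $\Omega_{n+1}=\Omega_n\times\T$, together with a form $\alpha^{(n)}$ on each $\Omega_n$. The vector field $V_i$ is extended from $\Omega_n$ to $\Omega_{n+1}$ by adding $\alpha^{(n)}_i\partial_r$, where $r$ is the new coordinate.
\end{definition}

We write $\Omega=Y_1\times\T^{\mathbb N}$ for the inverse limit, $k:\Omega\to K$ for the projection, and $m$ for the product of the invariant probability measures on any of these spaces. A function, form or set on $\Omega$ is \emph{cylindrical} if it is pulled back from some $\Omega_n$. The fields $V_i$ are divergence free for $m$.

A $p$-rough path $\x$ drives the equation $dz_t=\sum_iV_i(z_t)\,d\x^i_t$. We call its solutions \emph{trajectories} and denote its time one flow by $\Phi_\x$. The flow preserves $m$, multiplies $k$ on the right by $M(S(\x))$, and adds $\int\alpha(z_t)\,d\x_t$ to the coordinate associated with a form $\alpha$. On each $\Omega_n$, and uniformly over $\norm\x_p\le1$, the diffeomorphisms $\Phi_\x$ have bounded derivatives of every order, and
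\begin{gather}
\Big|f\circ\Phi_\x-\sum_{|w|\le\floor p}S(\x)^wV_wf\Big|\le C\norm f_{C^{\floor p+2}}\norm\x_p^{\floor p+1},\label{eq_Euler}\\
\Big|\int_0^t\alpha(z_s)\,d\x_s\Big|\le C\norm\alpha_{C^{\floor p+1}}\label{eq_integral}
\end{gather}
(\cite{FV} Chapters~10 and~11). Here $V_w=V_{w_1}\cdots V_{w_j}$ for a word $w=w_1\ldots w_j$. Norms without a subscript of functions on $\Omega$ are those of $L^2(m)$. Set
\[
\EE_p(f)=\sup_{\norm\x_p\le1}\norm{f\circ\Phi_\x-f}^2 .
\]

A point of $\BB$ does not act on $\Omega$. The following result provides a substitute, in which $Z$ and $Z'$ play the role of the endpoints of a trajectory.

\begin{proposition}\label{prop_coupling}
For every tower there exist $\Omega$-valued random variables $Z,Z'$ such that $k(Z)^{-1}k(Z')$ has the law of $M(g)$ under $\mu$, and
\begin{equation}\label{eq_coupling}
\E\big[|f(Z')-f(Z)|^2\big]\le2\eps\norm f^2+4\delta^{-2}\EE_p(f)
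\end{equation}
for all admissible $(\eps,p,\delta)$, all $l\ge1$ and all continuous cylindrical $f:\Omega\to\C^l$.
\end{proposition}

The idea is to quantize $\Omega_n$ by wave packets, in the manner of Berezin~\cite{Berezin}, so that~\eqref{eq_basic} can be applied. The result is similar in spirit to the approximation of measure preserving actions of free groups by finite ones~\cite{Kechris}. We need two lemmas, in which $n$ is fixed.

Choose a Riemannian metric on $\Omega_n$ with volume $m$. For $\lambda\ge1$, let $P_\lambda$ be the projection in $L^2(m)$ onto the eigenfunctions of the Laplacian with eigenvalue at most $\lambda^2$. The operators $P_\lambda V_iP_\lambda$ are anti-Hermitian and define an element $U_\lambda\in\A$ acting on the range of $P_\lambda$.

\begin{lem}\label{lem_truncate}
As $\lambda\to\infty$, $U_\lambda(S(\x))P_\lambda\psi\to\psi\circ\Phi_\x$ in $L^2(m)$, uniformly over $\norm\x_p\le1$ and over $\psi$ in bounded subsets of $C^\infty(\Omega_n)$.
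\end{lem}

\begin{proof}
Extend $U=U_\lambda$ to $L^2(m)$ by the trivial representation on the kernel of $P_\lambda$, and write $T(\x)\psi=\psi\circ\Phi_\x$. It suffices to show that $U(S(\x))\psi-T(\x)\psi\to0$. We have $\norm{U_i}\le C\lambda$. Moreover $P_\lambda$ is a contraction on each Sobolev space $H^a$, and $1-P_\lambda$ has norm $O(\lambda^{-s})$ from $H^{a+s}$ to $H^a$. Hence
\[
\norm{(U_{w_1}\cdots U_{w_j}-V_w)\psi}=O(\lambda^{-s})
\]
for every word $w$ and every $s>0$, uniformly on bounded subsets of $C^\infty$.

Split $\x$ into pieces $\x_1,\ldots,\x_l$ of $p$-variation at most $l^{-1/p}\le\lambda^{-1}$. Then
\[
U(S(\x))\psi-T(\x)\psi=\sum_{j=1}^lU\big(S(\x_1)\cdots S(\x_{j-1})\big)\big[U(S(\x_j))-T(\x_j)\big]\psi_j,
\]
where the functions $\psi_j=T(\x_{j+1})\cdots T(\x_l)\psi$ remain in a bounded subset of $C^\infty$. The first factor in each term is unitary. Comparing the series for $U(S(\x_j))$ with~\eqref{eq_Euler}, and using~\eqref{eq_decay}, we bound the norm of the sum by
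\[
Cl\,(\lambda l^{-1/p})^{\floor p+1}+C_s\,l\lambda^{-s}.
\]
Since $\floor p+1>p$, this tends to zero if we take $l=\lceil\lambda^a\rceil$ with $a$ large, and then $s>a$.
\end{proof}

\begin{lem}\label{lem_packets}
For small $\eta>0$ there exist $U^\eta\in\A$ and continuous maps $z\mapsto\psi^\eta_z$ from $\Omega_n$ to $H_{U^\eta}$ with the following property. Set
\[
\kappa^\eta_g(z,z')=|\gen{U^\eta(g)\psi^\eta_{z'},\psi^\eta_z}|^2 .
\]
Then for every continuous $h$, and every $p$ occurring in our family of triples,
\[
\lim_{\eta\to0}\int\kappa^\eta_{S(\x)}(z,z')h(z')\,m(dz')=h(\Phi_\x z)
\]
uniformly over $z\in\Omega_n$ and $\norm\x_p\le1$.
\end{lem}

\begin{proof}
Take a frame $E_1,\ldots,E_D$ on $\Omega_n$ consisting, in this order, of right-invariant fields on $K$, homogeneous left-invariant fields on $G^N$ in order of increasing degree, and the coordinate fields of the successive circles. Right translations preserve the first group of fields and change the second by terms of higher degree. The increment of a circle coordinate depends only on earlier coordinates. In this frame, the derivative of $\Phi_\x$ at $z$ is therefore a lower triangular matrix $A=A(\x,z)$ with ones on the diagonal and uniformly bounded entries.

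Let $c_z(u)$ be the time one flow of $\sum_ju_jE_j$ started at $z$. For small $u$ this is a chart in which $m$ has density $c_0(1+O(|u|))$, for a constant $c_0$. By Taylor's formula,
\[
\Phi_\x(c_z(u))=c_{\Phi_\x z}\big(Au+O(|u|^2)\big),\qquad c_{c_z(s)}(u)=c_z\big(s+u+O(|s|^2+|u|^2)\big).
\]
Fix $3/2\ge a_1>\dots>a_D\ge1$ and let $\Delta=\operatorname{diag}(\eta^{a_1},\ldots,\eta^{a_D})$. As $\eta\to0$ we have $\Delta^{-1}A\Delta\to I$ and $\norm{\Delta^{-1}}\norm\Delta^2\to0$. Hence, for bounded $u$ and $u'$,
\begin{equation}\label{eq_shift}
\Phi_\x(c_z(\Delta u))=c_{z'}(\Delta u')\quad\Longrightarrow\quad z'=c_{\Phi_\x z}(\Delta s)\text{ with }s=u-u'+o(1).
\end{equation}
Conversely, for bounded $u$ and $s$ and $z'=c_{\Phi_\x z}(\Delta s)$, the equation on the left holds with $u'=u-s+o(1)$. All errors are uniform in $\x$ and $z$.

Choose a real $b\in C_c^\infty(\R^D)$ such that $\beta(s)=\int b(u)b(u-s)\,du$ satisfies $\int\beta^2=1$. Put $\vartheta=c_0\det\Delta$ and define $\psi_z(c_z(\Delta u))=\vartheta^{-3/4}b(u)$, with $\psi_z=0$ outside the chart. By~\eqref{eq_shift}, $\gen{\psi_{z'}\circ\Phi_\x,\psi_z}$ vanishes unless $z'=c_{\Phi_\x z}(\Delta s)$ with $s$ in a fixed bounded set, and it then equals $\vartheta^{-1/2}(\beta(s)+o(1))$. Since $m(dz')=\vartheta(1+o(1))\,ds$, the kernel $|\gen{\psi_{z'}\circ\Phi_\x,\psi_z}|^2$ has the required limit.

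For fixed $\eta$ the functions $\psi_z$ are bounded in $C^\infty$. By Lemma~\ref{lem_truncate} we may take $U^\eta=U_\lambda$ and $\psi^\eta_z=P_\lambda\psi_z$, with $\lambda$ so large that the kernel changes by at most $\eta$ for the first $\lceil1/\eta\rceil$ exponents $p$ in our countable family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_coupling}]
We first work on $\Omega_n$. Let $W=U^\eta\otimes\overline{U^\eta}\in\A$. Let $L\in\A$ be either a trivial representation or a direct sum of copies of $M$. For continuous $f:\Omega_n\to H_L$ define
\[
v_f=\int f(z)\otimes\psi^\eta_z\otimes\overline{\psi^\eta_z}\;m(dz)\in H_L\otimes H_W .
\]
For all $g\in\BB$,
\begin{equation}\label{eq_coeff}
\gen{(L\otimes W)(g)v_f,v_h}=\iint\gen{L(g)f(z'),h(z)}\,\kappa^\eta_g(z,z')\,m(dz)m(dz').
\end{equation}
Lemma~\ref{lem_packets} thus gives, as $\eta\to0$,
\[
\gen{v_f,v_h}\to\gen{f,h},\qquad\sigma_p(v_f)^2\to\EE^L_p(f):=\sup_{\norm\x_p\le1}\norm{L(S(\x))f\circ\Phi_\x-f}^2 .
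\]
For the constant scalar function $1$ we get $\sigma_p(v_1)\to0$. Since $\eps$ can be arbitrarily small, \eqref{eq_basic} implies that $\int\norm{W(g)v_1-v_1}^2\mu(dg)\to0$.

Let $\nu_\eta$ be the image of the positive measure $\kappa^\eta_g(z,z')\,\mu(dg)m(dz)m(dz')$ under $(g,z,z')\mapsto(M(g),z,z')$. Taking $f=1$ or $h=1$ in~\eqref{eq_coeff} shows that the three marginals of $\nu_\eta$ converge weakly to the law of $M(g)$, to $m$ and to $m$. Let $\nu$ be a weak limit point on $K\times\Omega_n^2$. Applying~\eqref{eq_basic} to $v_f$, expanding the square and using~\eqref{eq_coeff}, we obtain in the limit
\[
\int|L(g)f(z')-f(z)|^2d\nu\le2\eps\norm f^2+4\delta^{-2}\EE_p^L(f).
\]
For trivial $L$ this is~\eqref{eq_coupling}. Now let $L$ act on matrices by left multiplication by $M(g)$, and take $f(z)=k(z)^{-1}$. Then $\EE^L_p(f)=0$ for all $p$, so that $M(g)=k(z)^{-1}k(z')$ holds $\nu$-almost surely.

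Finally, extend the law of $(z,z')$ arbitrarily to $\Omega^2$ and take a weak limit point as $n\to\infty$.
\end{proof}

\section{Currents}\label{sec_currents}

We now choose a tower which records the integrals of a dense set of its own forms. Integrals of localized one-forms were used to recover a given path from its signature in~\cite{LQ,BGLY}. Here they serve to locate a path which is not yet known to exist.

For each $n$, choose a countable dense $\Q$-subalgebra $\FF_n$ of $C^\infty(\Omega_n,\R)$ which contains $1$ and $\FF_{n-1}$ and is stable under the $V_i$. We require that for every compact subset $C$ of an open set $O$, some element of $\FF_n$ equals $1$ near $C$ and has support in $O$. Set $\FF=\bigcup_n\FF_n$, $\DD_n=\FF_n^d$ and $\DD=\FF^d$. By a diagonal enumeration, we construct the tower and these algebras together so that every $\alpha\in\DD$ is associated with a circle coordinate $r_\alpha$.

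Let $Z,Z'$ be given by Proposition~\ref{prop_coupling}. For a smooth cylindrical function $F$, write $DF=(V_1F,\ldots,V_dF)$. Note that $Dr_\alpha=\alpha$.

\begin{lem}\label{lem_current}
There is a random linear functional $J$ on cylindrical forms, measurable with respect to $(Z,Z')$, whose restriction to each $\Omega_n$ is a distribution, such that almost surely
\[
e^{iJ(\alpha)}=e^{i(r_\alpha(Z')-r_\alpha(Z))},\qquad J(DF)=F(Z')-F(Z)
\]
for all $\alpha\in\DD$ and all smooth cylindrical $F$.
\end{lem}

\begin{proof}
Let $\chi(\alpha)=e^{i(r_\alpha(Z')-r_\alpha(Z))}$. If $Df=0$, then $\EE_p(f)=0$ for all $p$, so that $f(Z')=f(Z)$ almost surely by~\eqref{eq_coupling}. We apply this to $e^{i(r_{\alpha+\beta}-r_\alpha-r_\beta)}$ and to $e^{i(r_{DF}-F)}$. It follows that $\chi$ is almost surely a character of the countable group $\DD$, and that $\chi(DF)=e^{i(F(Z')-F(Z))}$ for $F\in\FF$.

For $\alpha\in\DD_n$, \eqref{eq_integral} and~\eqref{eq_coupling} give
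\[
\E\big[|\chi(\alpha)-1|^2\big]\le2\eps+C_{n,p}\,\delta^{-2}\norm\alpha_{C^{\floor p+1}}^2 .
\]
Hence $\alpha\mapsto\E[\chi(\alpha)]$ extends to a continuous positive definite function on the nuclear space $C^\infty(\Omega_n,\R^d)$. By Minlos' theorem (\cite{GV} Chapter~IV), it is the Fourier transform of a probability measure on distributions.

The map $J\mapsto e^{iJ}$, from distributions to characters of $\DD_n$, is continuous on a $\sigma$-compact space. It is injective because $\DD_n$ is a dense $\Q$-vector space. The law of a random character of $\DD_n$ is determined by its Fourier transform, so $\chi=e^{iJ_n}$ on $\DD_n$ for a unique random distribution $J_n$. By uniqueness the $J_n$ are consistent. The formula for $J(DF)$ follows for $F\in\FF$ by considering rational multiples of $F$, and in general by density.
\end{proof}

We extend $J$ linearly to complex forms. Let $\Gamma\subseteq\Omega$ be its support, that is, the set of points all of whose neighbourhoods contain the support of a cylindrical form $\alpha$ with $J(\alpha)\neq0$. This set is compact, and a partition of unity shows that $J(\alpha)=0$ whenever $\alpha$ vanishes near $\Gamma$. By the choice of $\FF$, an open cylindrical set $O$ meets $\Gamma$ if and only if $J(\alpha)\ne0$ for some $\alpha\in\DD$ supported in $O$.

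The next lemma says that $\Gamma$ tends to avoid any set which trajectories tend to avoid. By a \emph{random obstacle} we mean a random open cylindrical set $O$ which takes finitely many values and is independent of $(Z,Z')$. Set
\[
h_p(O)=\sup_{\norm\x_p\le1}\E\big[m\{z\mid\text{the trajectory from $z$ driven by $\x$ meets }O\}\big].
\]

\begin{lem}\label{lem_hit}
For every random obstacle $O$ and admissible $(\eps,p,\delta)$,
\[
\PP[\Gamma\cap O\ne\emptyset]\le\eps+8\delta^{-2}h_p(O).
\]
\end{lem}

\begin{proof}
For each value of $O$, list the forms $\alpha_1,\alpha_2,\ldots$ in $\DD$ which are supported in $O$. Let $\alpha=\sum_{j\le l}\xi_j\alpha_j$, where the $\xi_j$ are uniform on $\{i/n\mid i\in\mathbb Z,\ |i|\le n^2\}$ and independent of each other and of everything else. Then $\alpha$ takes finitely many values $\beta\in\DD$, with probabilities $w_\beta$.

Consider $f=(\sqrt{w_\beta}\,e^{ir_\beta})_\beta$, for which $\norm f=1$. The coordinate $r_\beta$ is constant along a trajectory which avoids the support of $\beta$, so $\EE_p(f)\le4h_p(O)$. Hence~\eqref{eq_coupling} gives
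\[
1-\operatorname{Re}\E\big[e^{iJ(\alpha)}\big]\le\eps+8\delta^{-2}h_p(O).
\]
As $n\to\infty$, $\E[e^{it\xi_1}]\to0$ for every $t\ne0$. The left side therefore tends to the probability that $J(\alpha_j)\ne0$ for some $j\le l$. It remains to let $l\to\infty$.
\end{proof}

\begin{lem}\label{lem_const}
Almost surely, every smooth cylindrical $F:\Omega\to\C$ such that $DF=0$ near $\Gamma$ is equal to $F(Z)$ on $\Gamma\cup\{Z'\}$.
\end{lem}

\begin{proof}
We first show that every $\alpha\in\DD$ is exact near $\Gamma$. Let $O_l$ be the set on which $r_{\alpha/l}$ lies in the arc $(0,1/l)$. By~\eqref{eq_integral}, this coordinate moves by $O(1/l)$ along trajectories with $\norm\x_p\le1$, so $h_p(O_l)\to0$ for every $p$. Lemma~\ref{lem_hit} shows that $\PP[\Gamma\cap O_l\ne\emptyset]\to0$. Thus, almost surely, for every $\alpha\in\DD$ there is $l$ with $\Gamma\cap O_l=\emptyset$. Choose $u\in C^\infty(\T,\R)$ with $u'=1$ near the complement of $(0,1/l)$. Then $H=l\,u(r_{\alpha/l})$ satisfies $DH=\alpha$ near $\Gamma$.

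Now let $F$ be as in the statement, and subtract a constant so that $F(Z)=0$. Then $F(Z')=J(DF)=0$. With $\alpha$ and $H$ as above, $F\alpha=D(FH)$ near $\Gamma$, and hence
\[
J(F\alpha)=(FH)(Z')-(FH)(Z)=0 .
\]
By density this holds for all cylindrical forms $\alpha$. Every cylindrical form supported in $\{F\ne0\}$ can be written as $F\alpha$, so this open set does not meet $\Gamma$.
\end{proof}

\begin{cor}\label{cor_connected}
Almost surely, either $\Gamma$ is empty and $Z=Z'$, or $\Gamma$ is connected and contains $Z$ and $Z'$.
\end{cor}

\begin{proof}
Disjoint compact subsets of $\Omega$ have disjoint projections to some $\Omega_n$, so some element of $\FF$ equals $0$ near one and $1$ near the other. By Lemma~\ref{lem_const}, the compact set $\Gamma\cup\{Z,Z'\}$ is therefore connected. This gives the stated alternative.
\end{proof}

\section{Construction of paths}\label{sec_paths}

A compact connected set need not contain any non-constant path. We now show that $\Gamma$ is covered, at each scale, by a controlled number of small \emph{connected} sets.

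\subsection{Covering the support}

The fields $V_i$ are bracket generating on $K\times G^N$. Indeed, their brackets of length greater than $N$ have no $G^N$ component, and they span the Lie algebra of $K$ because this algebra is perfect. We equip $Y_0$ and $Y_1$ with their Carnot--Carath\'eodory metrics, which are geodesic and induce the usual topologies. The projection $Y_1\to Y_0$ does not increase distances.

In this subsection $Y$ is either $Y_0$ or $Y_1$, $\pi:\Omega\to Y$ is the projection, and $B(y,\rho)$ and $\overline B(y,\rho)$ are the open and closed balls in $Y$. Constants $C_Y$ depend only on $Y$, its vector fields and $p$. In particular, $C_{Y_0}$ does not depend on $M$.

\begin{lem}\label{lem_geom}
Let $0<\rho\le1$. Every maximal $\rho$-separated set $\mathcal N\subset Y$ satisfies $\sum_{y\in\mathcal N}m(B(y,2\rho))\le C_Y$. If $\norm\x_p\le1$, then $[0,1]$ can be divided into at most $C_Y\rho^{-p}$ intervals on each of which every trajectory driven by $\x$ has diameter at most $\rho$ in $Y$.
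\end{lem}

\begin{proof}
The space $Y$ is locally isometric to the matrix group $G^N$ or $K\times G^N$. Let $s\ge\floor p$ be such that brackets of length at most $s$ span its Lie algebra. By the ball-box theorem (\cite{Mont} Chapter~2), $m$ is doubling, and locally the metric is at most a constant times the power $1/s$ of a Riemannian distance. The first claim follows because the balls $B(y,\rho/2)$ are disjoint.

For the second, suppose that $\norm\x_p\le\eta\le1$. By~\eqref{eq_decay} there is a path of length $O(\eta)$ with the same signature as $\x$ up to level $s$. The developments of the two paths in the matrix group differ by $O(\eta^{s+1})$, and hence by $O(\eta)$ in the Carnot--Carath\'eodory metric. Thus $\x$ moves each point of $Y$ by $O(\eta)$. We conclude by splitting a general $\x$ into pieces whose $p$-variation is a small multiple of $\rho$.
\end{proof}

\begin{proposition}\label{prop_cover}
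Let $0<\rho\le1$ and $0<t<1$. There exist random obstacles $(O_l)_{l\ge1}$ and a $(Z,Z')$-measurable random variable $n\in\{0,1,\ldots,\infty\}$ such that
\begin{enumerate}
\item $h_p(O_l)\le C_Y\,t\rho^{-p}$ for all $l$,
\item $\limsup_{l\to\infty}\PP[\Gamma\cap O_l=\emptyset\mid Z,Z']\le e^{-tn}$, and
\item almost surely on $\{n<\infty\}$, $\Gamma$ is the union of at most $n$ compact connected sets whose projections to $Y$ have diameter at most $6\rho$.
\end{enumerate}
\end{proposition}

The idea is to use the coordinates which are frozen while a trajectory is inside a given ball. A trajectory sees only one value of these coordinates during each visit, whereas they take different values on different connected pieces of $\Gamma$.

\begin{proof}
Let $\mathcal N$ be a maximal $\rho$-separated subset of $Y$. For $y\in\mathcal N$, list without repetition the forms $\alpha_{y,1},\alpha_{y,2},\ldots$ in $\DD$ which vanish on $\pi^{-1}B(y,2\rho)$. Let $r_{y,l}:\Omega\to\T^l$ consist of the coordinates associated with the first $l$ of them. Cover $\T^l$ by finitely many open cubes $Q$ of side at most $1/l$ whose normalized volumes $|Q|$ sum to at most $2$. Define the \emph{cells}
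\[
W_{y,Q}=\{z\in\Omega\mid\pi(z)\in B(y,\rho),\ r_{y,l}(z)\in Q\}.
\]
Select each pair $(y,Q)$ independently with probability $t$, and let $O_l$ be the union of the selected cells. Let $n_l$ be the number of pairs whose cell meets $\Gamma$, and set $n=\liminf_ln_l$. The probability in (2) equals $(1-t)^{n_l}$, which proves (2).

To prove (1), divide $[0,1]$ as in Lemma~\ref{lem_geom}. If a trajectory meets $W_{y,Q}$ during one of the intervals, then it stays over $B(y,2\rho)$ throughout this interval, and so $r_{y,l}$ is constant there. At the left endpoint it therefore lies in $\pi^{-1}B(y,2\rho)\cap r_{y,l}^{-1}(Q)$. As the flow preserves $m$, the initial points for which this happens have measure $m(B(y,2\rho))|Q|$. Multiplying by $t$ and summing over the intervals, $y$ and $Q$ gives (1).

For (3), let $\Gamma_y=\Gamma\cap\pi^{-1}\overline B(y,3\rho)$. We claim that two points $u,u'$ in different connected components of $\Gamma_y$ are separated by some coordinate $r_{\alpha_{y,j}}$. Since $\Gamma_y$ is compact, it is the disjoint union of compact sets $C\ni u$ and $C'\ni u'$. Choose $h\in\FF$ equal to $0$ near $C$ and to $1$ near $C'$. Choose $\zeta\in\FF$ equal to $1$ on $\pi^{-1}\overline B(y,2\rho)$ and supported in $\pi^{-1}B(y,3\rho)$. Then
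\[
\alpha=(1-\zeta)Dh
\]
is one of the forms $\alpha_{y,j}$. Near a point of $\Gamma_y$ we have $Dh=0$, and near any other point of $\Gamma$ we have $\zeta=0$. Hence $F=e^{i(r_\alpha-h)}$ satisfies $DF=-iF\zeta Dh=0$ near $\Gamma$. Lemma~\ref{lem_const} gives $F(u)=F(u')$, that is, $r_\alpha(u')-r_\alpha(u)=1$ in $\T$. This proves the claim.

Now take finitely many points over $B(y,\rho)$ which lie in different components of $\Gamma_y$. Each lies in some cell $W_{y,Q}$, and by the claim no two lie in the same cell when $l$ is large. Hence the number of components of $\Gamma_y$ which meet $\pi^{-1}B(y,\rho)$, summed over $y\in\mathcal N$, is at most $n$. These components cover $\Gamma$, which proves (3).
\end{proof}

\subsection{Chains of connected sets}

Let $\rho_j=2^{-j}$. The covering $G^N\to Y_0$ is an isometry on all balls of some fixed radius. We may thus choose $j_0\ge0$, depending only on $d$ and $N$, such that every path in $Y_0$ of diameter at most $24\rho_{j_0}$ lifts to a path of the same diameter.

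The following is a quantitative form of the classical chain construction of arcs in a locally connected continuum (see~\cite{Nadler} Chapter~VIII). It is important that $Y_1$ enters only at the last scale.

\begin{lem}\label{lem_chain}
Let $1\le s<q$, $a\ge1$ and $j_1>j_0$. Let $\Gamma\subseteq\Omega$ be a compact connected set containing two points $Z,Z'$. Suppose that for $j_0\le j\le j_1$ it is the union of a family $\KK_j$ of at most $a\rho_j^{-s}$ compact connected sets. Suppose that their projections have diameter at most $6\rho_j$ in $Y_0$ when $j<j_1$, and in $Y_1$ when $j=j_1$. Then
\[
k(Z)^{-1}k(Z')\in M(B_q(R)),
\]
where $R$ depends only on $d,q,s$ and $a$.
\end{lem}

\begin{proof}
A \emph{$j$-chain} is a sequence $A_1,\ldots,A_n$ of distinct members of $\KK_j$ such that $Z\in A_1$, $Z'\in A_n$ and consecutive terms intersect. We attach to it points $w_0=Z$, $w_i\in A_i\cap A_{i+1}$ and $w_n=Z'$. Since $\Gamma$ is connected, a $j_0$-chain exists.

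Suppose that a $j$-chain with $j<j_1$ is given. As $A_i$ is connected, there is a sequence of members of $\KK_{j+1}$ which all meet $A_i$, in which consecutive terms intersect, and which leads from $w_{i-1}$ to $w_i$. Call $A_i$ the parent of these terms, and concatenate the sequences. As long as some set occurs twice, delete the terms after its first occurrence up to and including the second. The result is a $(j+1)$-chain in which every term meets its parent and the parents appear in their original order.

In this way we reach a $j_1$-chain. Join the projections of its consecutive points $w_i$ by geodesics in $Y_1$, each of length at most $6\rho_{j_1}$. Their concatenation is the trajectory of a path $x$ of finite length in $\R^d$, and
\[
M(S(x))=k(Z)^{-1}k(Z').
\]
Let $\x$ be the lift of $x$ to $G^N$.

We claim that for every $j\ge j_0$, the time interval can be divided into at most $a\rho_j^{-s}$ intervals on each of which $\x$ has diameter at most $24\rho_j$. Let first $j\le j_1$. The terms of the last chain which descend from a given term of the $j$-chain are consecutive. In $Y_0$ they lie within $\sum_{i>j}6\rho_i=6\rho_j$ of this term, and the corresponding geodesics lie within a further $3\rho_{j_1}$. This part of the trajectory has diameter at most $24\rho_j$ in $Y_0$, and hence in $G^N$. For $j>j_1$, cut each geodesic into $2^{j-j_1}$ parts of equal length and use that $s\ge1$. This proves the claim.

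Along any partition, therefore, at most $a\rho_j^{-s}$ increments of $\x$ exceed $24\rho_j$, and none exceeds $24a\rho_{j_0}^{1-s}$. It follows that
\[
\norm\x_q^q\le a\rho_{j_0}^{-s}\big(24a\rho_{j_0}^{1-s}\big)^q+\sum_{j\ge j_0}a\rho_{j+1}^{-s}(24\rho_j)^q=:R^q,
\]
which is finite since $q>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Bochner}]
We must prove~\eqref{eq_goal}. Let $s=(p+q)/2$ and choose $j_1>j_0$ so large that $C_{Y_1}\rho_{j_1}^{s-p}\le1$, where the constants are those of Proposition~\ref{prop_cover}. Choose $\tau\in(0,1)$ such that
\[
\tau\Big(1+C_{Y_0}\sum_{j\ge0}\rho_j^{s-p}\Big)\le\frac{\eps\delta^2}8 .
\]
Note that $j_1$ depends on $M$, but $\tau$ does not.

For $j_0\le j\le j_1$, apply Proposition~\ref{prop_cover} with $\rho=\rho_j$ and $t=t_j:=\tau\rho_j^s$, taking $Y=Y_0$ for $j<j_1$ and $Y=Y_1$ for $j=j_1$. We obtain variables $n^{(j)}$ and obstacles $O_l^{(j)}$, which we take independent for different $j$. The union of the $O_l^{(j)}$ over $j$ has $h_p\le\eps\delta^2/8$, so by Lemma~\ref{lem_hit} it misses $\Gamma$ with probability at least $1-2\eps$. Letting $l\to\infty$, Fatou's lemma gives
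\[
\E\Big[\exp\Big(-\sum_jt_jn^{(j)}\Big)\Big]\ge1-2\eps .
\]
The sum therefore exceeds $1$ with probability at most $2\eps/(1-e^{-1})\le4\eps$. On the complementary event, $n^{(j)}\le\tau^{-1}\rho_j^{-s}$ for every $j$. By Corollary~\ref{cor_connected}, either $Z=Z'$ or Lemma~\ref{lem_chain} applies with $a=\tau^{-1}$. Writing $B=B_q(R)$, we conclude from Proposition~\ref{prop_coupling} that
\begin{equation}\label{eq_oneM}
\mu\{g\mid M(g)\in M(B)\}\ge1-4\eps,
\end{equation}
where $R$ depends only on $d,p,q,\eps$ and $\delta$.

We next extend~\eqref{eq_oneM} to all $M\in\A$. After adding a direct summand, we may assume that $\dim H_M\ge2$ and that the $M_i$ are traceless. The $d$-tuples which generate $\mathfrak{su}(H_M)$ form a Zariski open set, which is non-empty because this algebra has two generators~\cite{Kur}. Hence there are $M^l\to M$ for which~\eqref{eq_oneM} holds. By~\eqref{eq_decay}, $M^l(g)\to M(g)$ uniformly on every ball. Applying~\eqref{eq_basic} to the identity matrix in the representation $T\mapsto M^l(g)TM(g)^*$, we see that $M^l(g)\to M(g)$ also in $\mu$-probability. As $M(B)$ is closed, \eqref{eq_oneM} passes to the limit.

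Finally, the sets in~\eqref{eq_oneM} are compact, and by taking direct sums they are directed downwards. Their intersection is $B$ because $B$ is compact in $\BB$. Since $\mu$ is a Radon measure, $\mu(B)\ge1-4\eps$.
\end{proof}

\section{Convergence of measures}\label{sec_conv}

\subsection{Continuity theorem}

We give $\Sg$ the inductive limit topology of its balls, so that a function on $\Sg$ is continuous exactly when it is continuous on every ball. A family of random variables is \emph{tight in $\Sg$} if for every $\eps>0$ a single ball contains each of them with probability at least $1-\eps$. We make the same definitions for $\Sg_q$, using only the balls $B_q(R)$. Convergence in law is tested against bounded continuous functions.

\begin{remark}
The terminal value of a rough differential equation with $C_b^\infty$ vector fields is unchanged by tree-like equivalence, and so depends only on the signature~\cite{BGLY}. It is continuous on every ball by the universal limit theorem~\cite{FV}. Convergence in law in $\Sg$ thus implies convergence in law of the solutions to nonlinear equations, as well as convergence in law in $G$.
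\end{remark}

The radius in Theorem~\ref{thm_Bochner} depends on $\phi$ only through an admissible triple. Together with~\eqref{eq_easy}, this gives the following.

\begin{theorem}\label{thm_tight}
A family of $\Sg$-valued random variables is tight in $\Sg$ if and only if its characteristic functions are equicontinuous at the origin. For $p\ge1$, it is tight in $\Sg_q$ for all $q>p$ if and only if they are $q$-equicontinuous for all $q>p$.
\end{theorem}

In particular, $\inf\{q\mid X\in\Sg_q\text{ a.s.}\}$ can be read from the behaviour of $\phi_X$ at the origin. We do not know whether $p$-equicontinuity implies tightness in $\Sg_p$ itself.

\begin{theorem}\label{thm_Levy}
A sequence $(X_n)_{n\ge1}$ of $\Sg$-valued random variables converges in law in $\Sg$ if and only if the functions $\phi_{X_n}$ converge pointwise and are equicontinuous at the origin. If they are moreover $p$-equicontinuous, then $X_n$ converges in law in $\Sg_q$ for every $q>p$.
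\end{theorem}

\begin{proof}
Suppose that the functions converge pointwise and are equicontinuous at the origin. Their limit is positive definite and inherits their common admissible triples, so it equals $\phi_X$ for some $X$ by Theorem~\ref{thm_Bochner}. Since $\CC$ is dense in $C(\BB)$, $X_n$ converges to $X$ in law on $\BB$. Let $F$ be a bounded continuous real function on $\Sg$, and let $B$ be a ball which contains $X$ and each $X_n$ with probability at least $1-\eps$. Extending $F|_B$ to $\BB$ by Tietze's theorem, we obtain
\[
\limsup_n|\E[F(X_n)]-\E[F(X)]|\le4\eps\sup|F|.
\]
This proves convergence in $\Sg$, and the same argument applies to $\Sg_q$.

Conversely, suppose that $X_n$ converges in law to $X$. Then $\phi_{X_n}\to\phi_X$, and by Theorem~\ref{thm_tight} it remains to show tightness. If this fails, we can find $\eps>0$, an increasing cofinal sequence of balls $B^{(l)}$, compact sets $C_l\subseteq B^{(l+1)}\setminus B^{(l)}$ and $n_l\to\infty$ such that
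\[
\PP[X\notin B^{(1)}]<\eps<\PP[X_{n_l}\in C_l].
\]
Repeated use of Tietze's theorem gives a continuous $F:\Sg\to[0,1]$ equal to $0$ on $B^{(1)}$ and to $1$ on every $C_l$. This contradicts $\E[F(X_{n_l})]\to\E[F(X)]$.
\end{proof}

\begin{example}
In contrast to the case $d=1$, equicontinuity cannot be replaced by continuity of the limit. Let $g_n=e^{n^2e_1}e^{e_2/n}e^{-n^2e_1}$. Then $\norm{M(g_n)-I}\le\norm{M_2}/n$, so the characteristic functions converge to that of the constant path, uniformly over bounded $M$ of all sizes. However the second level of $g_n$ is $n[e_1,e_2]+o(1)$, so that even the area diverges.
\end{example}

\subsection{Uniform continuity}

We end with a criterion which involves only the matrices $M_i$. For a function $\phi$ on $\A$, let
\[
\omega_\phi(\delta)=\sup\Big\{|1-\gen{\phi(M)v,v}|\;\Big|\;M\in\A,\ \norm v=1,\ \sum_{i=1}^d\norm{M_iv}^2\le\delta^2\Big\}.
\]

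\begin{theorem}\label{thm_norm}
Consider a family of positive definite functions $\phi$ for which $\sup_\phi\omega_\phi(\delta)\to0$ as $\delta\to0$. Then these are the characteristic functions of a family of random variables which is tight in $\Sg_q$ for every $q>2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_Bochner}, it suffices to prove $p$-equicontinuity for every $p>2$. Let $W$ be the Stratonovich signature of Brownian motion on $[0,1]$. Then $W\in\Sg_p$ almost surely (\cite{FV} Chapter~13), and It\^o's formula gives
\[
\phi_W(M)=e^{-A},\qquad A=-\frac12\sum_iM_i^2\ge0 .
\]
Given $\eta\in(0,1/4)$, by~\eqref{eq_easy} there is $\delta>0$ such that $\gen{(1-e^{-A})v,v}\le\eta$ for all $M$ and all unit vectors $v$ with $\sigma_p(v)\le\delta$. Let $w=\mathbf 1_{[0,1]}(A)v$. Since $\min\{t,1\}\le2(1-e^{-t})$ for $t\ge0$,
\[
\norm{v-w}^2+\frac12\sum_i\norm{M_iw}^2\le2\eta .
\]
The unit vector $w'=w/\norm w$ therefore satisfies $\norm{v-w'}^2\le8\eta$ and $\sum_i\norm{M_iw'}^2\le8\eta$. As $\phi(M)$ is a contraction,
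\[
|1-\gen{\phi(M)v,v}|\le\omega_\phi(\sqrt{8\eta})+2\sqrt{8\eta},
\]
which tends to zero with $\eta$, uniformly over the family.
\end{proof}

\begin{cor}\label{cor_uc}
Let $\phi$ be positive definite and uniformly continuous, in the sense that $\norm{\phi(M)-\phi(M')}\to0$ as $\max_i\norm{M_i-M_i'}\to0$, uniformly over all $M,M'\in\A$ acting on a common space. Then $\phi$ is the characteristic function of a random variable which almost surely lies in $\Sg_q$ for every $q>2$.
\end{cor}

\begin{proof}
Let $v$ be a unit vector with $\norm{M_iv}\le\delta$ for all $i$. Let $P$ be the projection onto $v^\perp$ and set $M_i'=PM_iP$. Then $\norm{M_i-M'_i}\le2\delta$. The coefficient $M'_{v,v}$ is the constant $1$, so $\gen{\phi(M')v,v}=1$. Hence $\omega_\phi(\delta)\to0$ as $\delta\to0$.
\end{proof}

\begin{example}[Brownian motion]
The exponent $2$ in these two results cannot be lowered. Let $T$ be the Hermitian operator on $H_M\oplus H_M^d$ whose off-diagonal blocks are $v\mapsto(M_iv)_i$ and its adjoint, and whose diagonal blocks vanish. Then $\phi_W(M)$ is the first diagonal block of $e^{-T^2/2}=\E[e^{i\xi T}]$, where $\xi$ is a standard normal variable. Thus $\phi_W$ is Lipschitz in operator norm, uniformly in the dimension. On the other hand, Boedihardjo and Geng~\cite{BG} proved that $\limsup_k\big((k/2)!\,\norm{W^k}\big)^{1/k}>0$ almost surely. By~\eqref{eq_decay}, $W$ almost surely lies in no $\Sg_q$ with $q<2$.
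\end{example}

\begin{example}[Reversible Markov chains]
Let $(\xi_j)_{j\ge0}$ be a stationary reversible Markov chain. To each pair of states assign measurably a path $\gamma(a,b)$ of length $\ell(a,b)$, such that $\gamma(b,a)$ is its reversal and $c=\E[\ell(\xi_0,\xi_1)^2]<\infty$. Let $X_n$ be the signature of the concatenation of the paths $n^{-1/2}\gamma(\xi_{j-1},\xi_j)$, $1\le j\le n$. The operator
\[
Tf(a)=\E\big[M(S(n^{-1/2}\gamma(\xi_0,\xi_1)))f(\xi_1)\mid\xi_0=a\big]
\]
is a self-adjoint contraction on square integrable $H_M$-valued functions. As in Ball's proof that Hilbert space has Markov type $2$~\cite{Ball}, we use that $0\le1-t^n\le n(1-t)$ on $[-1,1]$. For a unit vector $v$, viewed as a constant function, this gives
\[
0\le1-\gen{\phi_{X_n}(M)v,v}=\gen{(1-T^n)v,v}\le n\gen{(1-T)v,v}\le\frac c2\sum_i\norm{M_iv}^2 .
\]
By Theorem~\ref{thm_norm}, $(X_n)_{n\ge1}$ is tight in $\Sg_q$ for every $q>2$. Rough path bounds for additive functionals of Markov processes were obtained by martingale methods in~\cite{DOP}. Here tightness of the signatures follows from one second moment estimate at the terminal time.
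\end{example}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball. Markov chains, Riesz transforms and Lipschitz maps. \emph{Geom. Funct. Anal.} 2 (1992).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette. \emph{Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem{Berezin} F. A. Berezin. Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.} 6 (1972).

\bibitem{BG} H. Boedihardjo and X. Geng. Tail asymptotics of the Brownian signature. \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang. The signature of a rough path: uniqueness. \emph{Adv. Math.} 293 (2016).

\bibitem{Chen} K.-T. Chen. Integration of paths: a faithful representation of paths by noncommutative formal power series. \emph{Trans. Amer. Math. Soc.} 89 (1958).

\bibitem{ChThesis} I. Chevyrev. \emph{Characteristic functions of path signatures and applications}. D.Phil. thesis, University of Oxford, 2015.

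\bibitem{ChLevy} I. Chevyrev. Random walks and L\'evy processes as rough paths. \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{CL} I. Chevyrev and T. Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44 (2016), 4049--4082.

\bibitem{DOP} J.-D. Deuschel, T. Orenshtein and N. Perkowski. Additive functionals as rough paths. \emph{Ann. Probab.} 49 (2021).

\bibitem{FV} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GV} I. M. Gel'fand and N. Ya. Vilenkin. \emph{Generalized Functions, Vol. 4}. Academic Press, 1964.

\bibitem{HL} B. Hambly and T. Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.} 171 (2010).

\bibitem{HR} E. Hewitt and K. A. Ross. \emph{Abstract Harmonic Analysis, Vol. II}. Springer, 1970.

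\bibitem{Heyer} H. Heyer. \emph{Probability Measures on Locally Compact Groups}. Springer, 1977.

\bibitem{Kechris} A. S. Kechris. Weak containment in the space of actions of a free group. \emph{Israel J. Math.} 189 (2012).

\bibitem{Kur} M. Kuranishi. On everywhere dense imbedding of free groups in Lie groups. \emph{Nagoya Math. J.} 2 (1951).

\bibitem{LQ} Y. Le Jan and Z. Qian. Stratonovich's signatures of Brownian motion determine Brownian sample paths. \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{LLN} C. Liu, Z. Lyu and H. Ni. The $L^q$-bounds for derivatives of unitary developments of random continuous geometric rough paths. arXiv:2609.06980, 2026.

\bibitem{PCF} H. Lou, S. Li and H. Ni. PCF-GAN: generating sequential data via the characteristic function of measures on the path space. \emph{Advances in Neural Information Processing Systems} 36 (2023).

\bibitem{Mont} R. Montgomery. \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}. American Mathematical Society, 2002.

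\bibitem{Nadler} S. B. Nadler. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{Zhao} G. Zhao. Stochastic operator algebras: intrinsic cumulant geometry. arXiv:2606.29292, 2026.

\end{thebibliography}

\end{document}
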